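# A short proof of the limit set theorem for self-interacting diffusions on $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kurtzmann's theorem says that the limit set of the occupation measure of a confined self-interacting diffusion is attractor-free for a deterministic semiflow, and that it consists of fixed points when the interaction is symmetric. We give a short, self-contained proof under weaker hypotheses. It needs no Poisson equation, no ultracontractivity or spectral theory, and no Sard-type theorem.

## 1. Introduction

### The setting

Let $V:\mathbb R^d\to[1,\infty)$ and $W:\mathbb R^d\times\mathbb R^d\to[0,\infty)$ be $C^2$ functions with
$$W(x,y)+|\nabla_xW(x,y)|+|\nabla_x^2W(x,y)|\le\kappa\,(V(x)+V(y)).\tag{A1}$$
For a signed measure $\sigma$, write
$$\sigma f=\int f\,d\sigma,\qquad \|\sigma\|=\int V\,d|\sigma|,\qquad W*\sigma(x)=\int W(x,y)\,\sigma(dy).$$
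Let $\mathcal P$ be the set of probability measures with $\nu V<\infty$, and let $\mathcal P_\beta=\{\nu\in\mathcal P:\nu V\le\beta\}$. As in [K], $\nu_n\to\nu$ means that $\nu_nf\to\nu f$ for every continuous $f$ with $f/V$ bounded. We identify densities with measures and put
$$U_\nu=V+W*\nu,\qquad Z_\nu=\int e^{-2U_\nu}dx,\qquad \Pi(\nu)=e^{-2U_\nu}/Z_\nu .$$

Given $X_0\in\mathbb R^d$, $\mu_0\in\mathcal P$ and $r>0$, the self-interacting diffusion is the solution of
$$dX_t=dB_t-\nabla U_{\mu_t}(X_t)\,dt,\qquad \mu_t=\frac1{r+t}\Big(r\mu_0+\int_0^t\delta_{X_u}du\Big).\tag{1}$$
Let $\omega$ be the set of limit points of $\mu_t$ as $t\to\infty$. The associated semiflow is defined by
$$\Phi_s\nu=e^{-s}\nu+\int_0^se^{u-s}\,\Pi(\Phi_u\nu)\,du.\tag{2}$$

A set $\Lambda$ is *invariant* if $\Phi_s\Lambda=\Lambda$ for all $s\ge0$. An *attractor* in $\Lambda$ is a nonempty compact invariant set $A\subset\Lambda$ such that $\operatorname{dist}(\Phi_s\lambda,A)\to0$ uniformly for $\lambda$ in a neighbourhood of $A$ in $\Lambda$. A set is *attractor-free* if it is nonempty, compact and invariant, and contains no attractor other than itself [K, §6.3].

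### Previous results

Kurtzmann's hypotheses **(H)** consist of (A1) and the following conditions:

- $V$ is uniformly convex, and $x\cdot\nabla V(x)\ge c|x|^{2\gamma}$ for large $|x|$, with $c>0$ and $\gamma>1$.
- $|\nabla V(x)-\nabla V(y)|\le C(|x-y|\wedge1)(V(x)+V(y))$.
- $\nabla^2V(x)+\nabla_x^2W(x,y)\ge-M\,\mathrm{Id}$ for some $M\ge0$.
- $x\cdot\nabla_xW(x,y)\,/\,x\cdot\nabla V(x)\to\alpha>-1$ as $|x|\to\infty$.

**Theorem K** ([K], main theorem; see also §3.3 there). *Under* (H), *almost surely:*

1. *$\omega$ is compact, invariant and attractor-free;*
2. *if $W$ is symmetric, $\omega$ is a connected set of fixed points of $\Pi$.*

On compact manifolds, part 1 is due to Benaïm, Ledoux and Raimond [BLR], and part 2 to Benaïm and Raimond [BR]. Later work on $\mathbb R^d$ proves convergence under convexity [KK], monotonicity [DJL] or weak interaction [CD]. These results do not cover the general interactions of Theorem K, for which I know of no proof other than Kurtzmann's.

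That proof solves the Poisson equation for the diffusion with frozen measure, differentiates the solution with respect to the measure, and applies the Itô–Ventzell formula. Its estimates use the ultracontractivity criterion of [RW], logarithmic Sobolev and Poincaré inequalities, and $\Gamma_2$ gradient bounds. It then invokes the limit set theorem of [BH]. Part 2 also uses Fredholm theory and Tromba's infinite-dimensional Morse–Sard theorem.

### What is new

We replace (H) by **(A)**, which consists of (A1) and
$$c|x|^{2\gamma}\le V(x)\le Ce^{C|x|}\qquad(c>0,\ \gamma>1),\tag{A2}$$
$$x\cdot\big(\nabla V(x)+\nabla_xW(x,y)\big)\ge aV(x)-bV(y)-C\qquad(a>0,\ b\ge0).\tag{A3}$$
No convexity or curvature bound is assumed. Call a path *stable* if $\sup_t\mu_tV<\infty$.

**Theorem.** *Assume* (A). *Then* (1) *has a unique global strong solution and* (2) *defines a global continuous semiflow. Almost surely:*

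- (a) *If $b<a$, the path is stable.*
- (b) *If the path is stable, $\omega$ is connected and attractor-free.*
- (c) *If the path is stable and $W$ is symmetric, $\Pi(\lambda)=\lambda$ for every $\lambda\in\omega$.*

The text of [K] does not say whether the limit in (H) is uniform in $y$. If it is, then (A) holds with $b=0$ (Lemma 1), so our theorem contains Theorem K. Our theorem also covers the example in [K, §7], where the limit is not uniform. There $V$ is quartic and $W$ is quadratic, so one can take $a=1/2$ and $b$ arbitrarily small.

Section 5, which is not needed for the theorem, treats a merely pointwise limit. In that case part 2 of Theorem K remains true. Part 1 holds exactly on the stable paths, and an example shows that it can fail almost surely.

The main contribution is the proof. Its only outside tools are textbook ones, chiefly Itô's formula, Girsanov's theorem and Gronwall's lemma. It has two steps.

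1. One Itô computation bounds the moments after unit time, independently of the starting point. This gives Doeblin's condition. A variance bound then shows that the time averages of $\delta_{X_t}$ and of $\Pi(\mu_t)$ differ by $O(t^{-1/10})$.
2. The time average of $\Pi(\mu_t)$ stays in a compact set of positive densities. For symmetric $W$, its free energy decreases up to an integrable error. This makes a Sard theorem unnecessary.

Several ideas are borrowed. Comparison with a frozen, uniformly ergodic process is standard in adaptive Monte Carlo [RR]. The moment bound is the mechanism behind [RW], and the argument excluding attractors is adapted from [BH]. The free energy comes from [BR], and [KK] apply it to a smooth approximation of $\mu_t$ in the convex case. Summable errors replace Sard's theorem in a similar way for gradient methods [BT].

Throughout, $c,C$ denote positive deterministic constants and $K$ denotes a finite random constant. Their values may change from line to line.

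## 2. Elementary bounds

**Lemma 1.** (H) *implies* (A). *If the limit in* (H) *is uniform in $y$, one can take $b=0$.*

*Proof.* The second condition in (H), with $y=0$, gives $|\nabla V|\le CV$. Integrating this inequality and $x\cdot\nabla V\ge c|x|^{2\gamma}$ along rays gives (A2).

Fix $y$ and let $U=V+W(\cdot,y)$. By Taylor's formula, (A1) and (A2),
$$x\cdot\nabla U(x)\ge U(x)-U(0)-\tfrac M2|x|^2\ge\tfrac12V(x)-\kappa V(y)-C.$$
This is (A3).

If the limit is uniform, there is an $R$ independent of $y$ such that
$$\tfrac12(1+\alpha)\,x\cdot\nabla V\le x\cdot\nabla U\le2(1+\alpha)\,x\cdot\nabla V\qquad(|x|\ge R).$$
Convexity gives $x\cdot\nabla V(x)\ge V(x)-V(0)$, so (A3) holds with $b=0$ for $|x|\ge R$. For $x=te$ with $|e|=1$ and $0\le t<R$, the upper bound at $-Re$ gives
$$e\cdot\nabla U(te)\ge e\cdot\nabla U(-Re)-2MR\ge-C$$
uniformly in $y$. This covers the remaining $x$. ∎

From now on we assume (A). Since $V\ge1$, (A1) gives
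$$|W*\sigma|+|\nabla W*\sigma|+|\nabla^2W*\sigma|\le2\kappa\|\sigma\|V.\tag{3}$$

**Lemma 2.** *Equation* (1) *has a unique global strong solution. If $b<a$, it is almost surely stable.*

*Proof.* The drift is a locally Lipschitz functional of the path, so there is a unique strong solution up to an explosion time. Put $v_t=\mu_tV$ and $N_t=2\int_0^tX_u\cdot dB_u$. The positive local martingale $\exp(N-\frac12\langle N\rangle)$ has almost surely bounded paths, so $N_t\le K+2\int_0^t|X_u|^2du$.

Fix $0<\eta\le a$. We have $2|x|^2\le\eta V(x)+C_\eta$ and $\int_0^tV(X_u)du=(r+t)v_t-rv_0$. Itô's formula for $|X_t|^2$ and (A3) therefore give
$$|X_t|^2+(2a-\eta)(r+t)v_t\le K(r+t)+2b\int_0^tv_u\,du .$$
Gronwall's lemma excludes explosion. If $b<a$, take $\eta=a-b$. Then $(a+b)v_t\le K+2b\sup_{u\le t}v_u$ for all $t$, whence $\sup_tv_t\le K/(a-b)$. ∎

The same computation shows that the *frozen equation* $dY=dB-\nabla U_\nu(Y)\,dt$, with $\nu\in\mathcal P$ fixed, does not explode. We denote its semigroup by $P^\nu_t$.

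**A convenient norm.** Choose a sequence $(f_j)_{j\ge1}$ that is uniformly dense in $\{f\in C_c(\mathbb R^d):0\le f\le1\}$, and set
$$[\sigma]=|\sigma V|+\sum_j2^{-j}|\sigma f_j|+\int|W*\sigma(x)|\,e^{-V(x)}dx .$$
By (3), $[\sigma]\le C\|\sigma\|$.

This norm metrizes convergence in $\mathcal P$. If $\nu_n\to\nu$, then $[\nu_n-\nu]\to0$ by dominated convergence. Conversely, if $[\nu_n-\nu]\to0$, the second term gives ordinary weak convergence, and the first then gives uniform integrability of $V$. All distances below refer to $[\,\cdot\,]$.

**Lemma 3.** *For $\nu,\nu'\in\mathcal P_\beta$,*
$$c_\beta e^{-2(1+\kappa)V}\le\Pi(\nu)\le C_\beta e^{-2V},\tag{4}$$
$$\|\Pi(\nu)-\Pi(\nu')\|\le C_\beta[\nu-\nu'].\tag{5}$$
*Moreover, with one constant $C$ for all $\nu\in\mathcal P$,*
$$\Pi(\nu)V\le C\,\nu V.\tag{6}$$

*Proof.* We have $V\le U_\nu\le(1+\kappa)V+\kappa\,\nu V$. Hence $ce^{-2\kappa\,\nu V}\le Z_\nu\le C$, and (4) follows. Jensen's inequality gives $\Pi(\nu)V\le\log\Pi(\nu)(e^V)\le C+2\kappa\,\nu V$, which implies (6). Finally,
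$$V\,|e^{-2U_\nu}-e^{-2U_{\nu'}}|\le2Ve^{-2V}|W*(\nu-\nu')|\le2e^{-V}|W*(\nu-\nu')|.$$
So both $\|e^{-2U_\nu}-e^{-2U_{\nu'}}\|$ and $|Z_\nu-Z_{\nu'}|$ are at most $2[\nu-\nu']$. Together with the lower bound on $Z_\nu$ and $Z_{\nu'}$, this gives (5). ∎

Let $\mathcal K_\beta$ be the set of probability densities lying between the two bounds in (4). It is convex. It is also compact, by Prokhorov's theorem and the uniform integrability of $V$ on it.

By (5), Picard iteration in the complete space $(\mathcal P,\|\cdot\|)$ solves (2) uniquely for short times. By (6), $(\Phi_s\nu)V\le e^{Cs}\,\nu V$, so the solution is global. By (5) and Gronwall's lemma, $(s,\nu)\mapsto\Phi_s\nu$ is Lipschitz for $[\,\cdot\,]$ on each set $[0,S]\times\mathcal P_\beta$. Thus $\Phi$ is a continuous semiflow.

## 3. The averaging estimate

In this section constants may depend on $\beta$. We consider solutions of
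$$dY_u=dB_u-\nabla U_{m_u}(Y_u)\,du,\qquad m\text{ continuous and adapted, with values in }\mathcal P_\beta.\tag{7}$$
The frozen equation is a special case.

**Lemma 4 (moments).** *If* (7) *holds on $[t,t+1]$, then $E[V(Y_{t+1})^4\mid\mathcal F_t]\le C$, whatever the value of $Y_t$.*

*Proof.* Take $t=0$. By (A2) and (A3), $x\cdot\nabla U_{m_u}(x)\ge c|x|^{2\gamma}-C$. Put
$$k=\frac\gamma{\gamma-1},\qquad z_u=u^{k-1}|Y_u|^2,\qquad N_s=2\int_0^su^kY_u\cdot dB_u .$$
Then $u^k|Y_u|^{2\gamma}=z_u^\gamma$ and $\frac12\langle N\rangle_1\le2\int_0^1z_u\,du$. Itô's formula for $u^k|Y_u|^2$, which vanishes at $u=0$, gives
$$|Y_1|^2\le N_1-\tfrac12\langle N\rangle_1+\int_0^1\big((k+2)z_u-cz_u^\gamma+C\big)du .$$
The integrand is bounded above by a constant because $\gamma>1$. Since $\exp(N-\frac12\langle N\rangle)$ is a supermartingale, $E[e^{|Y_1|^2}\mid\mathcal F_0]\le C$. Finally, $V(x)^4\le Ce^{|x|^2}$ by (A2). ∎

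We use Girsanov's theorem twice, in the following form. Let $dY_u=dB_u-h_u\,du$ on $[t,t+L]$, where $h$ is progressively measurable and, for each $R$, bounded by a constant on $\{|Y_u|\le R\}$. Let $\nu\in\mathcal P_\beta$ be $\mathcal F_t$-measurable, and put
$$w_u=h_u-\nabla U_\nu(Y_u),\qquad D=\exp\Big(\int_t^{t+L}w_u\cdot dB_u-\frac12\int_t^{t+L}|w_u|^2du\Big).$$
Then, for Borel $f\ge0$,
$$E[Df(Y_{t+L})\mid\mathcal F_t]=P_L^\nu f(Y_t).\tag{8}$$
Indeed, $w$ is bounded until $Y$ leaves the ball of radius $R$. Girsanov's theorem and uniqueness for the frozen equation give (8) with both sides restricted to paths that stay in this ball. Neither process explodes, so (8) follows by monotone convergence as $R\to\infty$.

**Lemma 5 (mixing).** *For $\nu\in\mathcal P_\beta$, Borel $f$ with $0\le f\le V$, and integers $L\ge1$,*
$$\sup_x|P_L^\nu f(x)-\Pi(\nu)f|\le Ce^{-cL}.$$

*Proof.* Write $U=U_\nu$ and $q=\frac12(|\nabla U|^2-\Delta U)$. Apply (8) with $h=0$ on $[0,1]$. By Itô's formula, $\log D=U(Y_0)-U(Y_1)-\int_0^1q(Y_u)du$. So $P_1^\nu$ has the density
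$$p(x,y)=e^{U(x)-U(y)}\,\frac{e^{-|x-y|^2/2}}{(2\pi)^{d/2}}\;E\exp\Big(-\int_0^1q\big((1-u)x+uy+B^\circ_u\big)du\Big),$$
where $B^\circ$ is a standard Brownian bridge. Time reversal of the bridge shows that $e^{-2U(x)}p(x,y)$ is symmetric. Hence $\Pi(\nu)$ is invariant for $P_1^\nu$.

By Lemma 4, there is a ball $O$, depending on $\beta$ but not on $\nu$, with $P_1^\nu(x,O)\ge1/2$ for every $x$. By (3), $U$ and $q$ are bounded on each ball, uniformly in $\nu\in\mathcal P_\beta$. The bridge stays in the unit ball with positive probability, so $p\ge c$ on $O\times O$. Thus
$$P_2^\nu(x,dy)\ge\tfrac c2\,\mathbf 1_O(y)\,dy\qquad\text{for all }x.$$
Consequently $P_2^\nu$ contracts the oscillation $\sup g-\inf g$ of bounded functions by a fixed factor less than one. Since $0\le P_1^\nu f\le C$ by Lemma 4, the oscillation of $P_L^\nu f$ is at most $Ce^{-cL}$. Its mean under $\Pi(\nu)$ is $\Pi(\nu)f$, and the lemma follows. ∎

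**Lemma 6 (slowly varying drift).** *Let $T\ge2$. Suppose that* (7) *holds on $[T-1,\infty)$ and that*
$$\|m_u-m_t\|\le\frac1T\int_t^u\big(V(Y_s)+\beta\big)ds\qquad(T\le t\le u).$$
*For Borel $f$ with $0\le f\le V$, put $J(t)=\int_T^t\big(f(Y_u)-\Pi(m_u)f\big)du$. Then*
$$E\sup_{T\le t\le2T}|J(t)|\le CT^{7/8}.$$

*Proof.* Let $L=\lceil T^{1/3}\rceil$ and $\xi_t=f(Y_{t+L})-\Pi(m_t)f$ for $t\ge T$. By Lemma 4 and (6), $E\xi_t^2\le C$.

*Step 1: freezing.* Apply (8) with $\nu=m_t$, so that $w_u=\nabla W*(m_u-m_t)(Y_u)$. By (3), Hölder's inequality and Lemma 4, $E|w_u|^2\le CL^2/T^2$ for $u\in[t,t+L]$. Since $ED=1$ and $2(1-\sqrt D)\le-\log D$,
$$E(1-\sqrt D)^2=2E(1-\sqrt D)\le\frac12E\int_t^{t+L}|w_u|^2du\le\frac CT .$$
Write $1-D=(1-\sqrt D)(1+\sqrt D)$. By (8) and Cauchy–Schwarz,
$$\big|E[f(Y_{t+L})\mid\mathcal F_t]-P_L^{m_t}f(Y_t)\big|^2\le E\big[(1-\sqrt D)^2\mid\mathcal F_t\big]\;E\big[2(1+D)V(Y_{t+L})^2\mid\mathcal F_t\big].$$
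The last factor is at most $C$, by (8) and by Lemma 4 applied both to $Y$ and to the frozen process. Lemma 5 now gives
$$E\big|E[\xi_t\mid\mathcal F_t]\big|^2\le C/T+Ce^{-cL}\le C/T .$$

*Step 2: variance.* The variable $\xi_u$ is $\mathcal F_{u+L}$-measurable. Hence $|E\xi_u\xi_t|\le CT^{-1/2}$ when $|t-u|\ge L$, while $|E\xi_u\xi_t|\le C$ always. For $t\in[T,2T]$ it follows that
$$E\Big(\int_T^t\xi_u\,du\Big)^2\le C(T^{3/2}+TL)\le CT^{3/2}.$$
The difference $\int_T^t\xi_u\,du-J(t)$ equals $\int_t^{t+L}f(Y_u)du-\int_T^{T+L}f(Y_u)du$, whose $L^1$ norm is at most $CL$. Thus $E|J(t)|\le CT^{3/4}$.

*Step 3: the supremum.* Put $n=\lceil T^{1/8}\rceil$ and $t_i=T+iT/n$. Since $f\ge0$, we have $J'\ge-C$. So on $[t_i,t_{i+1}]$,
$$J(t_i)-CT/n\le J\le J(t_{i+1})+CT/n .$$
Therefore $E\sup|J|\le\sum_{i=0}^nE|J(t_i)|+CT/n\le CT^{7/8}$. ∎

**Proposition 7.** *Almost surely, for every $\beta$ there is a $K<\infty$ such that*
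$$\Big[\int_{t_0}^t\big(\delta_{X_u}-\Pi(\mu_u)\big)du\Big]\le K(r+t)^{9/10}$$
*whenever $\mu_u\in\mathcal P_\beta$ for all $u\in[t_0,t]$.*

*Proof.* It suffices to treat one integer $\beta$. For $T\ge2$, define (with $\sup\emptyset=0$)
$$R_T=\sup\Big\{\Big[\int_T^t\big(\delta_{X_u}-\Pi(\mu_u)\big)du\Big]\;:\;t\in[T,2T],\ \mu_t\in\mathcal P_\beta\Big\}.$$
Let $\tau=\inf\{u\ge T-1:\mu_uV>4\beta\}$. The function $(r+u)\,\mu_uV$ is increasing. So for every $t$ in the supremum we have $\mu_uV\le4\beta$ on $[T-1,t]$, and hence $t\le\tau$.

In particular $R_T=0$ unless $\mu_{T-1}\in\mathcal P_{4\beta}$, and we condition on this $\mathcal F_{T-1}$-measurable event. Put $m_u=\mu_{u\wedge\tau}$. Let $Y$ equal $X$ until time $\tau$ and solve the equation frozen at $\mu_\tau$ afterwards. Since $\dot\mu_u=(\delta_{X_u}-\mu_u)/(r+u)$, Lemma 6 applies with $4\beta$ in place of $\beta$.

Apply it to the functions $V$, $f_j$ and $W(x,\cdot)/(2\kappa V(x))$, which all lie between $0$ and $V$. Summing over $j$ and integrating over $x$ as in the definition of $[\,\cdot\,]$ gives $ER_T\le CT^{7/8}$. Hence $\sum_{n\ge1}2^{-9n/10}R_{2^n}$ has finite mean, and almost surely $R_{2^n}\le K2^{9n/10}$ for all $n\geq1$.

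Now cut $[t_0,t]$ at the points $2^n$, $n\ge1$. A piece inside $[2^n,2^{n+1}]$ contributes at most $2R_{2^n}$, and the piece inside $[0,2]$ contributes at most a random constant. Summing over $2^n\le t$ finishes the proof. ∎

## 4. Proof of the theorem

Part (a) is Lemma 2. The rest is deterministic, so we fix a path for which Proposition 7 holds. Pass to logarithmic time by setting
$$\nu_s=\mu_{r(e^s-1)},\qquad\pi_s=\Pi(\nu_s).$$
Dividing the estimate of Proposition 7 by $r+t=re^s$ gives
$$\nu_s=e^{p-s}\nu_p+\int_p^se^{u-s}\pi_u\,du+\varepsilon_{p,s},\qquad[\varepsilon_{p,s}]\le Ke^{-s/10},\tag{9}$$
whenever $\nu_u\in\mathcal P_\beta$ on $[p,s]$. In this section the path is stable, so one $\beta$ works for all $0\le p\le s$.

**Compactness and connectedness.** Define densities $\rho_s$ by
$$\dot\rho_s=\pi_s-\rho_s,\qquad\rho_0=\pi_0 .$$
Each $\rho_s$ is an average of the $\pi_u$, so it lies in the compact convex set $\mathcal K_\beta$. By (9) with $p=0$,
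$$[\nu_s-\rho_s]\le Ke^{-s/10}.\tag{10}$$
Hence the continuous path $(\nu_s)$ has compact closure. The set $\omega$ is the decreasing intersection of the closures of its tails, so it is nonempty, compact and connected.

**Invariance.** Subtract (2) from (9), and apply (5) and Gronwall's lemma. For every $S>0$ and all $\lambda\in\mathcal P_\beta$, $p\ge0$, this gives
$$\sup_{0\le u\le S}[\nu_{p+u}-\Phi_u\lambda]\le K_S\big([\nu_p-\lambda]+e^{-p/10}\big).\tag{11}$$
With $\lambda=\nu_p$, this is the asymptotic pseudotrajectory property of [K], with a rate.

Let $\lambda=\lim\nu_{s_n}\in\omega$, where $s_n\to\infty$, and let $u\ge0$. By (11), $\Phi_u\lambda=\lim\nu_{s_n+u}\in\omega$. Also by (11), $\lambda=\Phi_u\lambda'$ for any subsequential limit $\lambda'\in\omega$ of $\nu_{s_n-u}$. Thus $\Phi_u\omega=\omega$.

**No proper attractor.** Suppose that $A\ne\omega$ is an attractor in $\omega$. Choose $\eta>0$ so small that
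$$\mathcal N=\{\lambda\in\omega:\operatorname{dist}(\lambda,A)\le\eta\}$$
is attracted uniformly to $A$ and is not all of $\omega$. Then choose $S$ such that $\operatorname{dist}(\Phi_S\lambda,A)<\eta$ for all $\lambda\in\mathcal N$.

Take $p_n\to\infty$ such that $\nu_{p_n}$ converges to a point of $A$. Let $q_n$ be the first time after $p_n$ at which $\operatorname{dist}(\nu_s,A)=\eta$. It is finite because $\mathcal N\ne\omega$. By (11) and the invariance of $A$, $q_n-p_n\to\infty$. So a subsequential limit $\lambda$ of $\nu_{q_n-S}$ belongs to $\mathcal N$. But (11) gives $\operatorname{dist}(\Phi_S\lambda,A)=\eta$, a contradiction. This proves (b).

**Symmetric interactions.** Let $W$ be symmetric, and consider the free energy
$$F(\rho)=\int\rho\,\big(\log\rho+2V+W*\rho\big)\,dx .$$
On $\mathcal K_\beta$ we have $|\log\rho|\le C_\beta V$ and $\rho\le C_\beta e^{-2V}$. So $F(\rho_s)$ is bounded and can be differentiated under the integral sign. Using the symmetry of $W$ and the identities $\int(\pi_s-\rho_s)dx=0$ and $\log\pi_s=-2U_{\nu_s}-\log Z_{\nu_s}$, we obtain
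$$\begin{aligned}\frac d{ds}F(\rho_s)&=\int(\log\rho_s+2U_{\rho_s})(\pi_s-\rho_s)\,dx\\&=-\int(\pi_s-\rho_s)\log\frac{\pi_s}{\rho_s}\,dx+2\int\big(W*(\rho_s-\nu_s)\big)(\pi_s-\rho_s)\,dx .\end{aligned}\tag{12}$$
The last term is at most $C_\beta[\nu_s-\rho_s]$, which is integrable in $s$ by (10). For the first term, Cauchy–Schwarz gives
$$\int(\pi_s-\rho_s)\log\frac{\pi_s}{\rho_s}\,dx\ \ge\ \int\frac{(\pi_s-\rho_s)^2}{\pi_s+\rho_s}\,dx\ \ge\ \frac12\|\dot\rho_s\|_{L^1}^2 .$$
Since $F(\rho_s)$ is bounded, $\int_0^\infty\|\dot\rho_s\|_{L^1}^2\,ds<\infty$. Consequently $\|\rho_{s+u}-\rho_s\|_{L^1}\to0$ as $s\to\infty$, for each fixed $u$.

Let $\lambda=\lim\nu_{s_n}\in\omega$. By (10) and (11), $\rho_{s_n}\to\lambda$ and $\rho_{s_n+u}\to\Phi_u\lambda$. So $\Phi_u\lambda=\lambda$ for all $u\ge0$, and (2) gives $\Pi(\lambda)=\lambda$. This proves (c) and completes the proof of the theorem. ∎

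## 5. Complement: a pointwise limit in (H)

If the limit in (H) is only pointwise in $y$, Lemma 1 still gives (A), but possibly with $b\ge a$. The next proposition determines what remains of Theorem K.

**Proposition 8.**

- (i) *Under* (A), *almost surely, if $\omega$ is nonempty and compact then the path is stable. Thus part 1 of Theorem K holds exactly on the stable paths.*
- (ii) *Under* (A) *with $W$ symmetric, almost surely the path is stable or $\mu_tV\to\infty$. In the second case $\omega$ is empty, so part 2 of Theorem K holds in both cases.*
- (iii) *There are $V,W$ satisfying* (H) *with a pointwise limit for which $\Phi$ has no nonempty compact invariant set. For them, $\omega$ is never attractor-free.*

I do not know whether the second case in (ii) can occur under (H).

*Proof.* For (i) and (ii), fix a path for which Proposition 7 holds.

(i) Suppose that $\omega$ is nonempty and compact but the path is not stable. Then $g(s)=\operatorname{dist}(\nu_s,\omega)$ is unbounded and has lower limit $0$. Choose intervals $[p_n,q_n]$ with $p_n\to\infty$, $g(p_n)\to0$, $g(q_n)=1$, and $g\le1$ in between. On these intervals $\nu_s$ stays in one set $\mathcal P_\beta$.

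By (9), $\nu_{q_n}$ is within $o(1)$ of a convex combination of a point of $\omega$ and a point of $\mathcal K_\beta$. It therefore has a subsequential limit. This limit belongs to $\omega$ and is at distance $1$ from $\omega$, which is absurd.

(ii) Suppose that $\liminf_s\nu_sV<\beta_0<\infty$ and $\sup_s\nu_sV=\infty$. For any $\beta>\beta_0$ there are intervals $[p,q]$, with $p$ arbitrarily large, such that $\nu_pV=\beta_0$, $\nu_qV=\beta$, and $\nu_s\in\mathcal P_\beta$ in between. Below, $C_0$ denotes constants that may depend on $\beta_0$ but not on $\beta$ or $p$.

Solve $\dot\rho_s=\pi_s-\rho_s$ on $[p,q]$ with $\rho_p=\pi_p$. By (9),
$$\nu_s-\rho_s=e^{p-s}(\nu_p-\pi_p)+\varepsilon_{p,s}.\tag{13}$$
Put $G_s=F(\rho_s)+\log\int e^{-V}dx$. Then $G_p\le C_0$ by (4). Jensen's inequality and $W\ge0$ give $G_s\ge\rho_sV\ge1$. For large $p$, (13) gives
$$\nu_sV\le\rho_sV+\beta_0+1\le C_0G_s,$$
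and then $\pi_sV\le C_0G_s$ by (6). Insert (13) into (12), and use (3) and $\|\nu_p-\pi_p\|\le C_0$. This gives
$$\dot G_s\le C_0e^{p-s}G_s+Ke^{-s/10},$$
where $K$ depends on $\beta$ but not on $p$. For large $p$, Gronwall's lemma yields $G_q\le C_0$, and so $\beta=\nu_qV\le C_0$. This is impossible, since $\beta$ was arbitrary.

(iii) Take $d=1$ and
$$V(x)=1+x^2+x^4,\qquad W(x,y)=V(x)-2x\,\big(V'(y)+1\big)+C_1V(y).$$
By Young's inequality, $2|x|\,|V'(y)+1|\le x^4+C_1V(y)$ when $C_1$ is large. Then $W\ge0$ and (A1) holds. The other conditions in (H) hold with $\gamma=2$, $M=0$ and $\alpha=1$, and the limit is even locally uniform in $y$.

Here $U_\nu'=2\big(V'-\nu(V')-1\big)$. The identity $\int U_\nu'\,e^{-2U_\nu}dx=0$ gives $\Pi(\nu)(V')=\nu(V')+1$. Hence
$$(\Phi_s\nu)(V')=\nu(V')+s .$$
The map $\nu\mapsto\nu(V')$ is continuous, so no orbit stays in a compact set. ∎
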